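\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{clm}{Claim}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dir}{dir}

\title{Cubical spheres and manifolds without ridges of degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every closed PL manifold of dimension at least three can be cut into cubes, any two meeting in a common face, so that at least four cubes surround each face of codimension two. Thus the codimension-two part of Gromov's condition for nonpositive curvature places no restriction on the topology. The number four is best possible from dimension five on.
In particular, in every dimension at least three there is a polyhedral sphere such that neither it nor its dual has a triangular face. Kalai's conjecture that a polytope of high dimension, or else its dual, has a $k$-simplex as a face is therefore false for polyhedral spheres, for every $k \geq 2$. We do not decide whether such a sphere can bound a convex polytope.
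\end{abstract}
\maketitle

\section{Introduction}
We determine which closed manifolds can be built from cubes with at least four cubes around every face of codimension two. We begin with the definitions.

All manifolds and homeomorphisms are piecewise linear (PL).
A \emph{cubical complex} is a finite union of unit cubes, glued by isometries between faces, in which each cube is embedded and the intersection of any two cubes is a face of both (possibly empty). The cubes and their nonempty faces are its \emph{cells}.
A \emph{cubulation} of a closed $n$-manifold is a cubical complex homeomorphic to it.
Its $(n-2)$-cells are called \emph{ridges}, and the \emph{degree} of a ridge is the number of $n$-cubes containing it. Every degree is at least three. The cone angle around a ridge of degree $r$ is $r\pi/2$, so the ridges of degree three are exactly the positively curved ones.

By Euler's theorem, every cubulation of the 2-sphere has a vertex of degree three.
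In any dimension, Gromov \cite{Gromov} showed that a cubical complex is nonpositively curved if and only if its vertex links are flag complexes. Its universal cover is then contractible. The flag condition implies that all degrees are at least four, and one may ask how much topology this weaker condition controls.
Cooper and Thurston \cite{CT} paved every closed orientable 3-manifold by cubes with edges of degrees 3, 4 and 5. Brady, McCammond and Meier \cite{BMM} did the same for tetrahedra with degrees 4, 5 and 6. Both constructions mix edges of positive and negative curvature. For cubes, the positively curved ones turn out to be unnecessary.

\begin{thm}\label{thm:manifolds}
Every closed PL manifold of dimension $n \geq 3$ has a cubulation in which every ridge has degree at least four. If $n \geq 5$, then no closed PL $n$-manifold has a cubulation in which every ridge has degree at least five.
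\end{thm}

The same question arises in the theory of polytopes. Another consequence of Euler's theorem is that every 3-polytope, or else its dual, has a triangular face \cite{Grunbaum}.
Kalai proved that every 5-polytope has a triangular or quadrilateral face \cite{Kalai90}, and Meisinger, Kleinschmidt and Kalai proved that every 9-polytope has a tetrahedron as a quotient \cite{MKK}. These results belong to a group of conjectures on unavoidable faces; see \cite{Kalai90,KalaiHandbook,MKK}, and \cite{DFGLZ} for recent progress. One of them, due to Kalai, asserts that for each $k$, every polytope of sufficiently high dimension has a $k$-simplex as a face, or its dual does. The first nontrivial case is $k = 2$.

The statement makes sense for \emph{polyhedral spheres}, the regular PL cell decompositions of a sphere in which any two cells meet in a common face. Each of these has a dual, whose face lattice is obtained by reversing the order. In this generality the conjecture fails as soon as it can.

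\begin{thm}\label{thm:spheres}
For every $n \geq 3$ there is a polyhedral $n$-sphere such that neither it nor its dual has a triangular 2-face. Hence neither has a $k$-simplex as a face, for any $k \geq 2$. If $n = 3$, the sphere may be chosen so that its graph and the graph of its dual are both bipartite.
\end{thm}

Theorem~\ref{thm:spheres} does not settle the case $k = 2$ for convex polytopes, since we do not realize our spheres convexly. It shows that a proof of that case, in any dimension above three, must use some property of polytopes which polyhedral spheres lack.

The closest earlier results are Riemannian. Gao and Yau \cite{GY} constructed a metric of negative Ricci curvature on the 3-sphere, and Lohkamp \cite{Lohkamp} constructed one on every manifold of dimension at least three. Hass \cite{Hass} showed that the 3-ball has a negatively curved metric with concave boundary; the ball $W$ in Section~\ref{sec:double} is a cubical counterpart of his. We also recall a construction by branched covers, attributed to D.~Panov, of polyhedral metrics on the 3-sphere with all cone angles at least $2\pi$, though we have not traced a published account.

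We use a branched cover too. The difficulty is that wherever the branch curve turns a corner, the cover contains two squares with two edges in common, so it is not a cubical complex. We choose the curve so that all these places can be joined by a tree and cut out.

\section{Preliminary Facts}
We use the following standard facts of PL topology \cite{RS,Rolfsen}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{collapse}
A compact manifold which is collapsible is a ball.
\item\label{newman}
The closure of the complement of a 3-ball in a 3-sphere is a 3-ball. A homeomorphism between the boundaries of two balls extends to the balls; so two balls glued along their boundaries form a sphere.
\item\label{arcs}
Any finite family of disjoint PL arcs in the 3-sphere lies on an unknotted circle. (Shrink each arc to a short straight segment by an ambient isotopy.)
\item\label{cover}
The $k$-fold cyclic cover of the 3-sphere branched along an unknotted circle is a 3-sphere.
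\end{enumerate}

A \emph{weak cubulation} is defined in the same way as a cubulation, except that two cubes may meet in a union of several common faces. Each cube is still embedded. The link of a vertex is then made of simplices, but need not be a simplicial complex. In dimension three, the degree of an edge is the valence of the corresponding vertex in the link of either endpoint.

Let $I = [0,1]$. A \emph{folding} of a complex is a map to a cube $I^N$ which carries each cell isometrically onto a face. In a space glued from cubes which has a folding, each cube is automatically embedded.

The \emph{$m$-th subdivision} $X^{(m)}$ of a weak cubulation $X$ is obtained by cutting each cube into equal cubes of side $1/m$, and rescaling.
An \emph{$r$-bipyramid} is the suspension of a cycle of length $r \geq 2$. It is a simplicial complex if $r \geq 3$, and it is an octahedron if $r = 4$.

\begin{clm}\label{subdivide}
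Let $X$ be a weak cubulation of a closed 3-manifold. In $X^{(m)}$, the vertices of $X$ keep their links. A new vertex inside an edge of $X$ of degree $r$ has an $r$-bipyramid as its link, and every other new vertex has an octahedron. An edge contained in an edge of $X$ inherits its degree, and every other edge has degree four. If $X$ has a folding to $I^3$, then so does $X^{(m)}$.
\end{clm}
\begin{proof}
Near an interior point of a cell, $X$ is the product of that cell with the cone over its link. This gives the links and the degrees. A subdivided interval folds onto one of its edges in a zigzag, and we apply this in each coordinate after the folding of $X$.
\end{proof}

\begin{clm}\label{halve}
If every vertex link of a weak cubulation $X$ is a simplicial complex, then $X^{(2)}$ is a cubulation.
\end{clm}
\begin{proof}
The vertices of $X^{(2)}$ are the centers of the cells of $X$. Its cells correspond to the intervals $[F,G]$ in the poset of cells of $X$, and their faces to subintervals. So we must show that a nonempty intersection $J = [F,G] \cap [F',G']$ is an interval.

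Since $J$ is nonempty, $F$ and $F'$ are both faces of $G$. The smallest face $H_0$ of the cube $G$ containing both lies in every member of $J$, so it is the least member of $J$. The link of $H_0$ is a link within a vertex link, hence a simplicial complex. Therefore, among the cells containing $H_0$, there is a largest one $H_1$ which is a face of both $G$ and $G'$. Then $J = [H_0,H_1]$.
\end{proof}

The next claim will let a curve turn a corner in a useful way. By the \emph{block} we mean the grid graph on the 27 points $\{-1,0,1\}^3$.

\begin{figure}[h]
\[
\begin{array}{ccccc}
\begin{array}{|c|c|c|}\hline
5&4&3\\\hline 6&7&8\\\hline 11&10&9\\\hline
\end{array}
&\quad&
\begin{array}{|c|c|c|}\hline
26&27&2\\\hline 13&14&1\\\hline 12&15&16\\\hline
\end{array}
&\quad&
\begin{array}{|c|c|c|}\hline
25&20&19\\\hline 24&21&18\\\hline 23&22&17\\\hline
\end{array}
\\[7mm]
z=1&&z=0&&z=-1
\end{array}
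\]
\caption{A path through the block. The $x$-axis points right and the $y$-axis points up.}\label{fig:block}
\end{figure}

\begin{clm}\label{block}
There is a path in the block from $(1,0,0)$ to $(0,1,0)$, through all 27 points, such that the edges of the block not on the path form a connected graph on all 27 points. When prolonged straight to $(2,0,0)$ and $(0,2,0)$, the path is an unknotted arc in $[-2,2]^3$.
\end{clm}
\begin{proof}
Visit the points in the order shown in Figure~\ref{fig:block}. The five vertical paths
\[
(7,14,21),\quad (4,27,20),\quad (10,15,22),\quad (6,13,24),\quad (8,1,18)
\]
consist of unused edges, and they are joined by the unused edges $(7,4)$, $(7,10)$, $(21,24)$ and $(21,18)$. The other twelve points are reached from these along
\begin{gather*}
(27,2,19),\quad (15,12,23),\quad (1,16,9),\quad (13,26,5),\\
(8,3),\quad (6,11),\quad (22,17),\quad (20,25).
\end{gather*}

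The prolonged path consists of three disjoint arcs in the square $z = 0$, an unknotted arc in the upper half of the cube, and an unknotted arc in the lower half. Each of the last two may be replaced by any other unknotted arc in its half with the same ends. Disjoint arcs, each touching the boundary of the square at most once, do not separate the square. So we may push first the upper arc, and then the lower, into the square without creating crossings. The whole arc is then planar, hence unknotted.
\end{proof}

\section{Three Dimensions}
In this section we construct one cubulation of the 3-sphere with no edge of degree three. All the other examples will be made from it.

\subsection{A sphere with fourteen cubes}
We start from a weak cubulation whose edges of small degree lie on an arc.

\begin{clm}\label{base}
There is a weak cubulation $X$ of the 3-sphere, with a folding to $I^3$, and an embedded arc $\alpha$ made of edges of $X$, with these properties.
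\begin{enumerate}[label=(\alph*)]
\item Every edge has degree 2, 4 or 6.
\item The arc $\alpha$ contains every vertex and every edge of degree 2, and no edge of degree 4.
\item Every vertex lies on an edge of degree 4, and each end of $\alpha$ lies on at least two.
\end{enumerate}
\end{clm}
\begin{proof}
Fold each face of $[-1,1]^3$ shut along a midline, by the identifications
\begin{gather*}
(\pm1,y,z) \sim (\pm1,-y,z),\qquad
(x,\pm1,z) \sim (x,\pm1,-z),\\
(x,y,\pm1) \sim (-x,y,\pm1).
\end{gather*}
The result is a 3-sphere, in which the six midlines close up to the Borromean rings \cite[\S13.1]{Thurston}. The eight unit cubes form a weak cubulation of it, with folding $\varphi(x,y,z) = (|x|,|y|,|z|)$.

Each ring consists of four edges of degree 2. All other edges have degree 4: those inside the big cube already lie in four unit cubes, the others inside its faces lie in two and are identified in pairs, and those on its edges lie in one and are identified in fours. There are fourteen vertices. Twelve lie on the rings, and the other two are the center and the common image of the eight corners.

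Let $C = [0,1]^3$, and write its vertices as binary words. The two vertices off the rings are $000$ and $111$. Exactly one edge of each ring lies in $C$, and these three edges form the set
\[
E = \{\,100\text{--}101,\ \ 010\text{--}110,\ \ 001\text{--}011\,\}.
\]
Removing the interior of $C$ leaves a ball $Y$, by \ref{newman}. Let $g$ be the symmetry $g(x,y,z) = (1-y,x,z)$ of $C$. Take two copies of $Y$, and attach each point $c \in \partial C$ of the second to the point $g(c)$ of the first. This gives a weak cubulation $X$ of the 3-sphere. It is folded by $\varphi$ on the first copy and by $g \varphi$ on the second. We have
\[
g(E) = \{\,110\text{--}111,\ \ 000\text{--}010,\ \ 101\text{--}001\,\},
\]
which has no edge in common with $E$. So the edges in $E \cup g(E)$ have degree $1+3 = 4$ in $X$, and the other six edges of $\partial C$ have degree $3+3 = 6$. The remaining degrees are unchanged. This proves (a).

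What is left of each of the six rings is a path of three edges, which meets $\partial C$ only at the two ends of one member of $E \cup g(E)$. These six paths, together with the edge $100$--$000$ of degree 6, form an arc $\alpha$ which meets the vertices of $C$ in the order
\[
011,\ 001,\ 101,\ 100,\ 000,\ 010,\ 110,\ 111.
\]
It satisfies (b).

A vertex off $\partial C$ lies on at least three edges, of which two belong to a ring, so it lies on an edge of degree 4. Each vertex of $C$ lies on a member of $E \cup g(E)$. Finally, in the sphere with eight cubes the vertex $111$ lies in all eight, and its edges have degree 4. So it has six edges, three of them outside $C$. The ends of $\alpha$ are its two copies, $111$ and $g(111) = 011$. This proves (c).
\end{proof}

\subsection{The branch curve}
Say that an edge path is \emph{straight} at a vertex if the link of that vertex is a bipyramid, and the two edges of the path correspond to its poles. For an octahedron, any two opposite vertices may serve as poles.

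\begin{clm}\label{curve}
For some $m$, the complex $X^{(m)}$ contains an unknotted cycle of edges $B$ and a tree of edges $T$ with the following properties. Call the vertices in $B \cap T$ \emph{nodes}.
\begin{enumerate}[label=(\alph*)]
\item Every edge of degree 2 lies in $B$.
\item Every vertex of $X$ is a node, and $B$ is straight at each of its vertices which is not a node.
\item The tree $T$ is a union of paths, called \emph{struts}, which meet $B$ exactly in their ends and meet each other only at ends. Each strut consists of edges of degree 4 and is straight at its interior vertices. At most four struts end at any node.
\end{enumerate}
\end{clm}
\begin{proof}
Let $U$ be the open set obtained from $X$ by deleting the vertices and the edges of degrees 2 and 6. Locally $U$ looks like $\R^3$ with its tiling by unit cubes, so we may speak of rational points and axis-parallel segments in $U$. All segments below have rational ends.

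At each vertex $v$ of $X$, choose a short segment $\sigma_v$ running from $v$ along an edge of degree 4, and let $c_v$ be its other end. Let $\lambda_v$ be a small L-shaped arc with its corner at $c_v$, whose arms are axis-parallel and perpendicular to $\sigma_v$. Prolong $\alpha$ a little at each end, along an edge of degree 4 other than the one used for $\sigma_v$. These choices are possible by Claim~\ref{base}(c).

By \ref{arcs}, some unknotted circle contains the prolonged arc $\alpha$ and all the $\lambda_v$. By general position, the rest of the circle may be taken to lie in $U$ and to miss the $\sigma_v$. We approximate that part by a fine axis-parallel staircase, without changing the knot type. We now have an unknotted circle $\alpha \cup \beta$, where $\beta$ is an axis-parallel polygonal arc with its interior in $U$. Let $c_1, \dotsc, c_s$ be the corners of $\beta$, in order. They include all the points $c_v$.

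Choose $m$ so that $\beta$ and the $\sigma_v$ are edge paths in $X^{(m)}$, and use the edges of $X^{(m)}$ as the unit of length. Let $D_i$ be the cube of side 4 centered at $c_i$. If $m$ is large enough, the $D_i$ are embedded in $U$ and pairwise disjoint. Also $D_i$ meets $\beta$ only in the two segments at $c_i$, and meets $\sigma_v$ only if $c_i = c_v$. Choose coordinates in $D_i$ so that $\beta \cap D_i$ lies on the positive $x$- and $y$-axes, and replace this arc by the arc of Claim~\ref{block}. Both arcs are unknotted in $D_i$, so the resulting circle $B$ is unknotted. It contains $\alpha$, which gives (a).

Take as nodes the vertices of $X$ and the 27 points of the block in each $D_i$. They all lie on $B$, and $B$ is straight at every other vertex. Join them by the following segments:
\begin{itemize}
\item the edges of each block which are not in $B$;
\item for each $i < s$, a segment parallel to $c_ic_{i+1}$ at distance one from it, running from the block at $c_i$ to the block at $c_{i+1}$;
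\item for each $v$, the part of $\sigma_v$ between $v$ and the block at $c_v$.
\end{itemize}
For large $m$, the interiors of these segments lie in $U$ and are disjoint from $B$ and from each other. By Claim~\ref{block} the first kind connects the nodes within each block. The second kind connects all the blocks, and the third attaches the vertices of $X$. A point of a block lies on six edges, two of them in $B$, so at most four segments end there. Only one ends at each vertex of $X$. Let $T$ be a spanning tree of this graph on the nodes.
\end{proof}

\subsection{The cover}
Two edges with a common vertex will be called \emph{adjacent} if they lie in a common square. Struts may well be adjacent at a node, but in a branched cover we can put them on different sheets.

\begin{clm}\label{upstairs}
There is a weak cubulation $Z$ of the 3-sphere, with a folding to $I^3$, and a tree of edges $K$ in $Z$, such that:
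\begin{enumerate}[label=(\alph*)]
\item every edge of $Z$ has even degree at least 4;
\item the link of every vertex outside $K$ is a bipyramid;
\item no two edges of $K$ are adjacent.
\end{enumerate}
\end{clm}
\begin{proof}
Let $Z$ be the 25-fold cyclic cover of $X^{(m)}$ branched along $B$. It is a 3-sphere by \ref{cover}. The cubes lift to it, and the covering map followed by the folding of $X^{(m)}$ is a folding. The degree of an edge of $B$ is multiplied by 25 and the other degrees are unchanged. So (a) follows from Claims~\ref{subdivide}, \ref{base}(a) and \ref{curve}(a).

Each node has a single preimage. Any other vertex of $X^{(m)}$ has a bipyramid as its link. The link of a preimage is either a copy of this or its cyclic cover branched at the two poles, which is again a bipyramid. So (b) holds for any $K$ containing the preimages of the nodes.

Each strut has 25 lifts. They have the same two ends and are otherwise disjoint. We choose one lift of each strut in turn. At each end, at most three lifts have been chosen already. The last edge of each of these has degree 4, so it is adjacent at that end to at most four edges. Thus at most $2 \cdot 3 \cdot 4 = 24$ lifts of the current strut are adjacent to a previous choice, and we take one which is not.

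The chosen lifts form a tree $K$, mapped isomorphically onto $T$. Consecutive edges within a lifted strut are not adjacent, since they are opposite vertices of an octahedral link. Hence (c) holds.
\end{proof}

\subsection{Doubling}\label{sec:double}
The vertices of $Z$ whose links are not simplicial complexes all lie on $K$. We now remove them.

\begin{clm}\label{seed}
There is a cubulation $\Sigma$ of the 3-sphere, with a folding to $I^3$, in which every edge has even degree at least 4.
\end{clm}
\begin{proof}
Let $N$ be the union of the cubes of $Z^{(3)}$ which meet $K$, and let $W$ be the union of the other cubes.

Let $H$ be a cell of $Z$ not contained in $K$. By Claim~\ref{upstairs}(c), the set $K \cap H$ is a disjoint union of vertices and edges of $H$. Each of these, say $F$, contributes to $N \cap H$ a box $F \times [0,\frac13]^j$, where $j = \dim H - \dim F$ and lengths are measured in $Z$. The boxes are pairwise disjoint, and their union is $N \cap H$.

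Let $w$ be a vertex of $N \cap W$, and let $H$ be the cell of $Z$ containing $w$ in its relative interior. Then $\dim H \geq 1$, and near $w$ the pair $(Z,N)$ is the product of $(H, N \cap H)$ with the cone over the link of $H$. If $H$ is an edge, then $N \cap H$ is locally a half-line. If $H$ is a square or a cube, then $Z^{(3)}$ is locally the standard tiling of $\R^3$, and $N$ is locally a half-space, the product of a quadrant with a line, or an octant. So the link of $w$ in $W$ is one of these triangulated disks:
\begin{enumerate}[label=(\roman*)]
\item the cone over a cycle of even length at least 4;
\item an octahedron with one open edge and its two triangles removed;
\item an octahedron with one open triangle removed.
\end{enumerate}
In each case the link of $w$ in $N$ is a disk too. Thus $N$ and $W$ are manifolds with common boundary $N \cap W$.

Each box $F \times [0,\frac13]^j$ collapses onto its intersection with $\partial H$. Doing this in order of decreasing $\dim H$ collapses $N$ onto the tree $K$. So $N$ is a ball by \ref{collapse}, and $W$ is a ball by \ref{newman}. Glue two copies of $W$ by the identity on the boundary. This gives a weak cubulation $\Sigma_0$ of the 3-sphere, and it inherits a folding from $Z^{(3)}$.

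By Claims~\ref{subdivide} and \ref{upstairs}, the link of an interior vertex of $W$ is an $r$-bipyramid with $r$ even and at least 4. The link in $\Sigma_0$ of a boundary vertex of $W$ is the double of one of the disks (i)--(iii). In each of these disks, a simplex with all its vertices on the boundary is itself on the boundary. Therefore the double is a simplicial complex. Each interior vertex of the disk has even valence at least 4. Each boundary vertex lies in two or three triangles, so it has valence 4 or 6 in the double.

Hence all vertex links of $\Sigma_0$ are simplicial complexes, and all degrees are even and at least 4. By Claims~\ref{subdivide} and \ref{halve}, we may take $\Sigma = \Sigma_0^{(2)}$.
\end{proof}

\section{Higher dimensions}
We now pass to arbitrary manifolds, of any dimension $n \geq 3$, by replacing cubes with a fixed ball. Replacing cells along a folding is a device familiar from hyperbolization \cite{DJ,Gromov}; here it leaves the manifold unchanged.

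Let $G$ be obtained from $\Sigma$ by removing the interior of one cube, and let $\psi \colon G \to I^3$ be the folding. We use $\psi$ to identify $\partial G$ with $\partial I^3$. Then $G$ is a cubical complex, each interior edge lies in at least four cubes, and each boundary edge lies in at least three. By \ref{newman} there is a homeomorphism $h \colon G \to I^3$ which is the identity on the boundary.

Let $X$ be any cubulation of a closed $n$-manifold with a folding to some $I^N$. For a cell $F$, let $\dir F \subseteq \{1, \dotsc, N\}$ be the set of coordinates which vary on its image. Fix a set $S$ of three coordinates, and call $F$ \emph{full} if $S \subseteq \dir F$. The folding identifies a full cell with a product $I^3 \times F^\flat$, where the first factor carries the coordinates in $S$. Put
\[
F_S = \begin{cases} G \times F^\flat & \text{if $F$ is full,}\\ F & \text{otherwise.}\end{cases}
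\]
If $H$ is a face of $F$, then $H_S$ is naturally a subcomplex of $F_S$, because the faces of a full cell which are not full lie in $\partial I^3 \times F^\flat = \partial G \times F^\flat$. Let $X_S$ be the union of the $F_S$, glued along these inclusions.

\begin{clm}\label{replace}
The complex $X_S$ is a cubulation of the same manifold as $X$, and has a folding to $I^N$.
\end{clm}
\begin{proof}
The maps $h \times \mathrm{id}$ on the complexes $G \times F^\flat$, and the identity elsewhere, fit together to a homeomorphism $X_S \to X$. In the same way, the maps $\psi \times \mathrm{id}$ followed by the folding of $X$ give a folding.

Each $F_S$ is a cubical complex. If $a$ is a cell of $F_S$ and $H$ is a face of $F$, then $a \cap H_S$ is a face of $a$. This is clear if $F$ is not full. If $F$ is full, then $a$ is the product of a cell of $G$ with a face of $F^\flat$. Also $H_S$ is the product of $G$, or of a single cell of $\partial G$, with a face of $F^\flat$. We intersect factor by factor.

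Now let $a$ and $a'$ be cells of $F_S$ and $F'_S$ which meet, and let $H = F \cap F'$, a common face. Then $a \cap a'$ is the intersection of the two cells $a \cap H_S$ and $a' \cap H_S$ of the cubical complex $H_S$. So it is a face of both.
\end{proof}

A \emph{defect} of $X$ is a pair $(\dir R, \dir Q)$, where $R$ is a ridge of degree three and $Q$ is an $n$-cube containing it.

\begin{clm}\label{defects}
Every defect of $X_S$ is a defect of $X$. No pair $(A,A')$ with $A' \setminus A \subseteq S \subseteq A'$ is a defect of $X_S$.
\end{clm}
\begin{proof}
A cell of $X_S$ is either a cell of $X$ which is not full, or a product $c \times F^\flat$, where $F$ is full and $c$ is a cell of $G$ not contained in $\partial G$. Such a product is a ridge when $\dim c + \dim F = n+1$. This leaves four kinds of ridge.

If $c$ is an edge and $F$ is an $n$-cube, the degree is that of $c$ in $G$, which is at least 4.

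If $c$ is a square and $F$ is an $(n-1)$-cell, the degree is $2 \cdot 2 = 4$.

If $c$ is a cube and $F$ is a ridge, then the $n$-cubes containing $c \times F^\flat$ are the products $c \times Q^\flat$, for the $n$-cubes $Q$ containing $F$. The degree and the sets of directions are the same as for $F$, so no new defect arises. Moreover $S \subseteq \dir F$, so a defect $(A,A')$ of this kind does not have $A' \setminus A \subseteq S$.

Finally, let $R$ be a ridge of $X$ which is not full. For each $n$-cube $Q$ of $X$ containing $R$, at least one $n$-cube of $Q_S$ contains $R$, and all $n$-cubes of $Q_S$ have the same directions as $Q$. So the degree of $R$ does not decrease, and no new defect arises. Suppose that $\dir Q \setminus \dir R \subseteq S \subseteq \dir Q$ for one such $Q$. Then $Q$ is full and $R = e \times Q^\flat$ for an edge $e$ of $\partial G$. Hence at least three $n$-cubes of $Q_S$ contain $R$, and the degree of $R$ in $X_S$ is at least 5.
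\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifolds}]
Triangulate the manifold, say with $N$ vertices. Cut each simplex into combinatorial cubes, one at each of its vertices, in the usual way. The cells of this cubulation correspond to the intervals $[\sigma,\tau]$ of nonempty simplices. Sending each simplex to its indicator vector identifies the cubulation with a subcomplex of $I^N$, so it has a folding.

Apply the operation $X \mapsto X_S$ once for each 3-element subset $S$ of $\{1, \dotsc, N\}$, in any order. By Claim~\ref{replace} the result is a cubulation of the same manifold. Suppose that it has a defect $(A,A')$. Then $|A| = n-2 \geq 1$ and $|A' \setminus A| = 2$, so we may form a triple $S$ from $A' \setminus A$ and one element of $A$. By Claim~\ref{defects}, this defect was absent after the step for $S$ and could not reappear. So there is no defect, and no ridge has degree three.

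For the second statement, let $n \geq 5$ and take any cubulation. The link of an $(n-5)$-cell is a simplicial 4-sphere, and its triangles correspond to ridges. Let $f_i$ be its number of $i$-simplices. Each tetrahedron lies in two 4-simplices, the link of each edge has Euler characteristic 2, and so does the whole sphere. That is,
\[
2f_3 = 5f_4,\qquad 2f_1 = 3f_2 - 6f_3 + 10f_4,\qquad f_0 - f_1 + f_2 - f_3 + f_4 = 2.
\]
These give $f_2 - 2f_4 = 2f_0 - 4 > 0$. So the average degree $10f_4/f_2$ is less than 5. (This count is well known; compare \cite{Kalai90}.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
Apply Theorem~\ref{thm:manifolds} to the $n$-sphere. The 2-faces of the cubulation are squares. Each 2-face of the dual corresponds to a ridge, and its number of sides is the degree of that ridge, which is at least four.

For $n = 3$, use the sphere $\Sigma$ of Claim~\ref{seed}. Its graph folds onto the graph of $I^3$, so it is bipartite. Orient $\Sigma$, and color each cube according to whether the folding preserves or reverses its orientation. Two cubes with a common square get different colors, so the dual graph is bipartite.
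\end{proof}

\section{Conclusion}
For surfaces, a cubulation with no vertex of degree three forces the Euler characteristic to be at most zero. From dimension three on, the corresponding condition excludes no manifold at all. In the sphere $\Sigma$, the only vertex links which are not flag complexes are the doubles of the disk (iii), each made from two octahedra glued along a triangle which is then removed. So this one failure of Gromov's condition is enough to let a complex with no positively curved edges close up into a sphere.

The main remaining question is the convex one. Is there a convex polytope of dimension at least four such that neither it nor its dual has a triangular face? We also do not know whether a cubulation of the 3-sphere or the 4-sphere can have all degrees at least five. Finally, we have made no attempt to keep the construction small, and it would be good to know the least number of cubes in a 3-sphere with no edge of degree three.

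\end{document}
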